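\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{graphicx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Approximate Nearest Neighbor under Fr\'echet Distance\\ by Rounding the Query Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Cheng and Huang (ICALP 2023) on
$(1+\eps)$-approximate nearest neighbor (ANN) search among $n$ polygonal curves in $\real^d$ under
the Fr\'echet distance. Input curves have at most $m$ vertices, and query curves have at most $k$
vertices, where $k\geq 3$ is known in advance. The proof slides the vertices of the query curve,
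rounds them to a grid, and looks up the result in a dictionary. It also gives better bounds. In
every fixed dimension, the query time is $O(k\log\frac{mn}{\eps}\log\frac{n}{\eps})$, the space is
$O(\sqrt d/\eps)^{(3d+1)(k-1)}m^{2k-4}n^{k+1}$, and the deterministic preprocessing time exceeds
this space bound by a factor $O(m\log\frac{mn}{\eps})$. The $(3+\eps)$-ANN theorem of Cheng and
Huang follows as a special case.
\end{abstract}

\noindent\textbf{Keywords:} Fr\'echet distance, nearest neighbor search, grid rounding

\section{Introduction}

Searching a collection of trajectories for the one that best resembles a given sketch is a basic
task in trajectory analysis. We study it for polygonal curves under the \emph{Fr\'echet distance}.
A \emph{matching} of two curves $\sigma$ and $\tau$ traverses both simultaneously from start to
finish, continuously and without backtracking. Its cost is the largest Euclidean distance between
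two points visited at the same time. The Fr\'echet distance $d_F(\sigma,\tau)$ is the least cost of
a matching, and a matching of that cost is a \emph{Fr\'echet matching}.

The input is a set $T$ of $n$ curves in $\real^d$, each with at most $m$ vertices, together with a
bound $k$ on the number of vertices of a query curve $\sigma$. A \emph{$\kappa$-ANN} data structure
returns a curve of $T$ whose distance from $\sigma$ is at most
$\kappa\cdot\min_{\tau\in T}d_F(\sigma,\tau)$. A \emph{$(\kappa,\delta)$-ANN} data structure either
returns a curve of $T$ within distance $\kappa\delta$ of $\sigma$ or answers ``no'', and it may
answer ``no'' only if every curve of $T$ is farther than $\delta$ from $\sigma$.

For the discrete Fr\'echet distance, Filtser, Filtser, and Katz~\cite{FFK} solved the
$(1+\eps,\delta)$-ANN problem in $n\cdot O(1/\eps)^{kd}$ space by rounding the query to a grid and
tabulating the answers. This works because each query vertex has to be close to an input vertex.
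Under $d_F$, a query vertex can be anywhere along a long input edge, so there are too many rounded
queries. For curves in $\real$, the obstacle was overcome by Driemel and Psarros~\cite{DP} and by
Bringmann~et~al.~\cite{BDNP}, who also proved conditional lower bounds. In $\real^d$, the size of
the grid structure of Mirzanezhad~\cite{M} depends on the diameter of the input, and the bounds of
Conradi, Driemel, and Kolbe~\cite{CDK}, who round edge lengths, depend on its spread.

Cheng and Huang~\cite{CH23} obtained $(1+\eps)$-ANN and $(3+\eps)$-ANN data structures whose bounds
involve only $d$, $k$, $m$, $n$, and $\eps$, with an exponent of $mn$ that does not grow with $d$.
Their $(1+\eps)$-ANN query tries exponentially many \emph{coarse encodings} of $\sigma$. To produce
them, it shoots every edge of $\sigma$ at the grid cells around the input vertices. For $d\leq 3$
this uses a ray shooting structure~\cite{BHO}. For $d\geq 4$ it uses an approximate shooting
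structure, which they build on top of two nearest neighbor structures involving
lines~\cite{ARS,AIKN}. The same authors later solved the exact problem by algebraic
methods~\cite{CH24}. That solution needs $O(kmn)^{\mathrm{poly}(d,k)}$ space, so it does not imply
their earlier theorems. Table~\ref{tab} lists the bounds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\resizebox{\textwidth}{!}{%
\begin{tabular}{|c|c|c|c|}
\hline
Dimension & Space & Query time & Approximation\\
\hline\hline
$2,3$ & $O(\frac1\eps)^{4d(k-1)+1}(mn)^{4(k-1)}k\log^2 n$
 & $O(\frac1\eps)^{2d(k-2)}k\log\frac{mn}{\eps}\log n$ & $1+\eps$~\cite{CH23}\\
$\geq 4$ & $O(\frac{\sqrt d}{\eps})^{4d(k-1)}(mn)^{4(k-1)}\frac k\eps\log^2 n+S_0$
 & $O(\frac{\sqrt d}{\eps})^{2d(k-2)}k\log\frac{mn}{\eps}\log n+Q_0$ & $1+\eps$~\cite{CH23}\\
$2,3$ & $O(\frac1\eps)^{2d(k-1)+1}(mn)^{2(k-1)}k\log^2 n$
 & $O(k\log\frac{mn}{\eps}\log n)$ & $3+\eps$~\cite{CH23}\\
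$\geq 4$ & $O(\frac{\sqrt d}{\eps})^{2d(k-1)}(mn)^{2(k-1)}\frac k\eps\log^2 n+S_0$
 & $Q_0$ & $3+\eps$~\cite{CH23}\\
any & $O(kmn)^{\mathrm{poly}(d,k)}$ & $(dk)^{O(1)}\log(kmn)$ & exact~\cite{CH24}\\
\hline
any & $O(\frac{\sqrt d}{\eps})^{(3d+1)(k-1)}m^{2k-4}n^{k+1}$
 & $O(k\log\frac{mn}{\eps}\log\frac n\eps)$ & $1+\eps$, Theorem~\ref{thm:main}\\
\hline
\end{tabular}}
\caption{Bounds that are independent of the spread of the input. The terms
$S_0=O(\sqrt d/\eps)^{O(d/\eps^2)}\cdot\tilde O((mn)^{O(1/\eps^2)})$ and
$Q_0=\tilde O(k(mn)^{0.5+\eps}/\eps^d)$ are the costs of segment shooting.}
\label{tab}
\end{table}

We prove both theorems of~\cite{CH23} with one data structure, which is the same in all dimensions.
It needs neither coarse encodings nor segment shooting. For a given $\delta$, it consists of $d$
sorted arrays and a dictionary, and a query makes a single lookup in the dictionary. The only
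geometric result that we cite is the algorithm of Alt and Godau~\cite{AG}.

The proof makes grid rounding work by means of two ideas. The first is that a subcurve of $\sigma$
can be certified to be far from all input vertices by looking at \emph{one coordinate}, which takes
a binary search. Such a subcurve can be matched only to a line segment, so it must stay close to its
chord. This last observation is due to Cheng and Huang, who replace the subcurve by its chord to get
the ratio $3+\eps$. The second idea is to keep the subcurve and \emph{slide} its vertices parallel
to the chord. If the chord has length $L$, the directions of all segments that can be matched to the
subcurve agree up to $O(\delta/L)$. A slide by $\eps L$ therefore costs only $O(\eps\delta)$, and
$O(1/\eps)$ positions along the chord suffice, however large $L$ is.

We use the following conventions. As in~\cite{CH23}, $k\geq 3$, and factors that depend only on $d$
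count as constants. Arithmetic on coordinates, including square roots and rounding to integers, is
exact and takes unit time. We assume that $m,n\geq 2$. Consecutive vertices of a curve may coincide,
so we can write $\sigma=(w_1,\ldots,w_k)$ and $\tau=(v_1,\ldots,v_m)$ for $\tau\in T$. A point on a
curve is understood together with its position along the curve, and $\sigma[x,y]$ is the subcurve
from $x$ to $y$. The $i$-th coordinate of a point $z$ is $z^{(i)}$. The Euclidean and maximum norms
are $\norm{\cdot}$ and $\norm{\cdot}_\infty$.

The Fr\'echet distance obeys the triangle inequality, and matchings of consecutive subcurves can be
concatenated. By linear interpolation, moving every vertex of a curve by at most $r$ gives a curve
within Fr\'echet distance $r$ of it. For curves with $a$ and $b$ vertices, $d_F$ can be compared with
a given number in $O(ab)$ time and computed in $O(ab\log(ab))$ time~\cite{AG}. Given a Fr\'echet
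matching of $\sigma$ and $\tau$, we fix for each point of $\sigma$ one point of $\tau$ matched to it
and call it its \emph{partner}, choosing $v_1$ for $w_1$ and $v_m$ for $w_k$. The partner of
$\sigma[x,y]$ is the subcurve of $\tau$ between the partners of $x$ and $y$. Its Fr\'echet distance
from $\sigma[x,y]$ is at most $d_F(\sigma,\tau)$.

\section{$\pmb{(1+O(\eps),\delta)}$-ANN}
\label{sec:ann}

It is well known that ANN search reduces to its fixed-radius version~\cite{HIM}. A crude form of the
reduction is enough here. We include its proof in Section~\ref{sec:radii}.

\begin{lemma}\label{lem:reduce}
Let $\eps\in(0,1/4]$ and $\kappa\in[1,3]$. Suppose that for every $\delta>0$, the set $T$ has a
$(\kappa,\delta)$-ANN data structure with space $S$, query time $Q$, and preprocessing time $P$.
Then $T$ has a $\kappa(1+\eps)$-ANN data structure with space $O(n^2S/\eps^2)$, query time
$O(Q\log\frac n\eps)$, and preprocessing time
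$O\bigl(n^2(P+\log\frac n\eps)/\eps^2+n^2m^2\log m\bigr)$.
\end{lemma}

We therefore fix $\delta$ and $\eps\in(0,1/4]$, and we scale all curves so that $\delta=1$. We will
map each query $\sigma$ to a curve $\hat\sigma$ with vertices on a grid, called its
\emph{surrogate}. Two things have to be shown: the queries close to an input curve have few distinct
surrogates (Lemma~\ref{lem:count}), and passing to the surrogate hardly changes small distances to
input curves (Lemma~\ref{lem:slide}).

\subsection{Surrogates of query curves}

Let $X_i$ be the set of $i$-th coordinates of all input vertices. An \emph{$i$-slab} is a connected
component of
\[
\{z\in\real^d : |z^{(i)}-\xi|\geq 5 \text{ for all } \xi\in X_i\}.
\]
Slabs are closed and convex, and their distance from every input vertex is at least $5$. The
surrogate is built in three steps.

\paragraph{Step 1: cutting.}
We cover $w_2,\ldots,w_{k-1}$ by successive subcurves of $\sigma$ called \emph{stretches}. Let $y^-$
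be the end of the previous stretch; initially $y^-=w_1$. Let $w_j$ be the first of
$w_2,\ldots,w_{k-1}$ that comes strictly after $y^-$, and stop if there is none. Note that $y^-$
lies on the edge $w_{j-1}w_j$. Choose an axis $i$ with
$|w_j^{(i)}-w_{j-1}^{(i)}|=\norm{w_j-w_{j-1}}_\infty$.
\begin{itemize}
\item If $\norm{w_j-w_{j-1}}_\infty\geq 3$ and $w_j$ lies in an $i$-slab, the next stretch
$\sigma[x,y]$ is the maximal subcurve of $\sigma[y^-,w_k]$ that contains $w_j$ and lies in this
slab.
\item Otherwise, the next stretch is the single point $x=y=w_j$.
\end{itemize}
We write the stretch as $(z_0,\ldots,z_g)$, where $z_0=x$, $z_g=y$, and the \emph{middle vertices}
$z_1,\ldots,z_{g-1}$ are those of $w_j,\ldots,w_{k-1}$ that belong to it. Thus $g\geq 2$, and each
of $w_2,\ldots,w_{k-1}$ is a middle vertex of exactly one stretch. From now on, we describe $\sigma$
by the vertex list that consists of $w_1$, the lists of all stretches, and $w_k$. It has fewer than
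$3k$ entries.

\paragraph{Step 2: sliding.}
Each stretch $\gamma=(z_0,\ldots,z_g)$ is treated separately. Write $y=x+Lu$, where $L\geq 0$ and
$u$ is a unit vector. Find numbers $t_j$ such that
\begin{equation}\label{eq:chord}
0=t_0\leq t_1\leq\cdots\leq t_g=L
\qquad\text{and}\qquad
\norm{z_j-(x+t_ju)}\leq 2 \ \text{ for all } j.
\end{equation}
If there are no such numbers, the construction \emph{fails}. Call an index $j\in\{1,\ldots,g\}$
\emph{long} if $t_j-t_{j-1}\geq 11$, and \emph{short} otherwise. Let $j^*$ be the largest long
index, or $1$ if there is none.

The long indices split the vertices into groups. The first and last groups stay in place. Each other
group in turn slides rigidly backwards until its first vertex reaches a multiple of $\eps L$, or its
gap to the preceding group shrinks to $11$. Formally, the shifts are
\[
s_j=\begin{cases}
0 & \text{if } j=0 \text{ or } j\geq j^*,\\
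s_{j-1} & \text{if } 0<j<j^* \text{ and $j$ is short},\\
\min\{\,t_j \bmod \eps L,\ \ s_{j-1}+t_j-t_{j-1}-11\,\} & \text{if } 0<j<j^* \text{ and $j$ is long}.
\end{cases}
\]
Put $t'_j=t_j-s_j$, $z'_j=z_j-s_ju$, and $\gamma'=(z'_0,\ldots,z'_g)$. Let $\sigma'$ be the result
of replacing every stretch $\gamma$ of $\sigma$ by $\gamma'$.

\paragraph{Step 3: rounding.}
For $z\in\real^d$, let $\hat z$ be a nearest point of the grid $(\eps/\sqrt d)\,\mathbb{Z}^d$, so
$\norm{z-\hat z}\leq\eps$. The surrogate $\hat\sigma$ is obtained by rounding every entry of the
vertex list of $\sigma'$. Hence $d_F(\sigma',\hat\sigma)\leq\eps$.

\medskip
The next lemma collects what we need to know about the shifts.

\begin{lemma}\label{lem:shifts}
Step~2 has the following properties.
\begin{enumerate}[(i)]
\item $s_0=s_g=0$, and $0\leq s_j\leq\eps L$ for all $j$.
\item If $j$ is short, then $s_j=s_{j-1}$. If $j$ is long, then $t'_j-t'_{j-1}\geq 11$.
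\item Condition~\eqref{eq:chord} holds for the $t'_j$ and $z'_j$.
\item If $0<j<j^*$, then $t'_j-t'_{j-1}\leq 11$ or $t'_j$ is a multiple of $\eps L$. If $j>j^*$,
then $t'_j-t'_{j-1}\leq 11$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property~(i) follows by induction on $j$, and the first half of~(ii) is immediate from the
definition. Every long $j$ satisfies $s_j\leq s_{j-1}+t_j-t_{j-1}-11$; for $j=j^*$ this is because
$s_j=0$. The inequality is equivalent to $t'_j-t'_{j-1}\geq 11$, which proves~(ii). By (i) and~(ii),
the $t'_j$ form a non-decreasing sequence from $0$ to $L$. Together with $z'_j-t'_ju=z_j-t_ju$, this
gives~(iii). For~(iv), a short $j$ has $t'_j-t'_{j-1}=t_j-t_{j-1}<11$, and every $j>j^*$ is short.
For a long $j<j^*$, the two terms of the minimum give the two alternatives.
\end{proof}

\subsection{Data structure organization and construction}

Fix $\tau\in T$. For an edge $e$ of $\tau$ and an axis $i$, cut $e$ at all points whose $i$-th
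coordinate is in $X_i$; if that coordinate is constant on $e$, leave $e$ whole. The segments
obtained in this way, over all $e$ and $i$, are the \emph{pieces} of $\tau$. There are at most
$dm^2n$ pieces, and every vertex of $\tau$ is an endpoint of one. The pieces predict where the
stretches of a nearby query begin and end.

\begin{lemma}\label{lem:ends}
Suppose that $d_F(\sigma,\tau)\leq 1$. Then Step~2 does not fail. Moreover, for every stretch
$\sigma[x,y]$ there is a piece $pq$ of $\tau$ such that each of $x$ and $y$ is within distance $31$
of $\{y^-,p,q\}$ in the maximum norm.
\end{lemma}

\begin{proof}
Fix a Fr\'echet matching. For a single point, \eqref{eq:chord} is trivial. Any other stretch lies in
a slab, so its partner contains no vertex of $\tau$ and is a segment. This segment is within
Fr\'echet distance $1$ of both the stretch and its chord $xy$. Therefore
$d_F(\sigma[x,y],xy)\leq 2$, and a matching of this cost supplies the numbers in~\eqref{eq:chord}.

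For the second claim, let $w_j$ and $i$ be as in Step~1. If $\norm{w_j-w_{j-1}}_\infty<3$, then
$x=y=w_j$ and $\norm{w_j-y^-}_\infty<3$, so any piece will do. Otherwise, let $w$ be the point on
$w_{j-1}w_j$ with $\norm{w_j-w}_\infty=|w_j^{(i)}-w^{(i)}|=3$. If the partner of $\sigma[w,w_j]$
contains a vertex $v$ of $\tau$, then $\norm{w_j-v}_\infty\leq 4$. In this case $w_j$ is in no slab,
so $x=y=w_j$, and any piece with endpoint $v$ will do.

In the remaining case, the partners of $w$ and $w_j$ lie on one edge $e$ of $\tau$. They differ by
at least $1$ in coordinate $i$ and by at most $5$ in every coordinate. Consequently,
\begin{equation}\label{eq:steep}
\norm{b-b'}_\infty\leq 5\,|(b-b')^{(i)}| \qquad\text{for all } b,b'\in e.
\end{equation}
Let $pq$ be a piece of $e$ for the axis $i$ that contains the partner of $w_j$. Then $p^{(i)}$ and
$q^{(i)}$ are consecutive elements of $X_i$. The partner of the whole stretch lies in $pq$. This is
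clear if the stretch is a single point. Otherwise, the stretch lies in an $i$-slab, so its partner
passes through neither $p$ nor $q$ and cannot leave $pq$.

Take $z\in\{x,y\}$ with $z\neq y^-$. There are three possibilities: $z$ lies in no $i$-slab; $z=w_k$,
which is within distance $1$ of $v_m$; or $z$ lies on the boundary of an $i$-slab, by the maximality
of the stretch. In each case $z^{(i)}$ is within $5$ of $X_i$. So the partner $b$ of $z$ has
$b^{(i)}$ within $6$ of $X_i$. Since $b\in pq$, it follows that $b^{(i)}$ is within $6$ of $p^{(i)}$
or $q^{(i)}$, say the former. By~\eqref{eq:steep}, $\norm{b-p}_\infty\leq 30$, and so
$\norm{z-p}_\infty\leq 31$.
\end{proof}

\begin{lemma}\label{lem:count}
For each $\tau\in T$, we can generate at most $N=O(\sqrt d/\eps)^{(3d+1)(k-2)+2d}(m^2n)^{k-2}$
vertex lists in $O(kN)$ time that include the surrogate of every query $\sigma$ with
$d_F(\sigma,\tau)\leq 1$.
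\end{lemma}

\begin{proof}
Say that two points are \emph{near} each other if their distance in the maximum norm is at most
$32$. Any point is near at most $\Gamma=(64\sqrt d/\eps+1)^d$ grid points. We describe $\hat\sigma$
by a sequence of choices, and we generate the lists by making these choices in all possible ways.

First choose $\hat w_1$ near $v_1$ and $\hat w_k$ near $v_m$. Then choose the number of stretches
and the values $g$ and $j^*$ of each. The numbers $g-1$ are positive and sum to $k-2$, and
$j^*\leq g\leq 2^{g-1}$, so there are at most $4^k$ ways to do this. Now handle the stretches in
order, so that $\hat y^-$ is always known.
\begin{itemize}
\item Choose a piece $pq$ of $\tau$, and choose each of $\hat x$ and $\hat y$ near one of
$\hat y^-$, $p$, and $q$. By Lemma~\ref{lem:ends}, the correct values are among these
$9dm^2n\Gamma^2$ or fewer options.
\item For $j=1,\ldots,j^*-1$, choose $\hat z'_j$ near $\hat z'_{j-1}$ or near one of the points
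$(1-h\eps)\hat x+h\eps\hat y$, where $h=0,1,\ldots,\lfloor 1/\eps\rfloor$. For $j=g-1$ down to
$j^*$, choose $\hat z'_j$ near $\hat z'_{j+1}$. The correct values are among the options by
Lemma~\ref{lem:shifts}(iii) and~(iv): if $t'_j-t'_{j-1}\leq 11$, then
$\norm{z'_j-z'_{j-1}}\leq 15$, and if $t'_j=h\eps L$, then $z'_j$ is within distance $2$ of
$(1-h\eps)x+h\eps y$.
\end{itemize}
In both items, rounding adds at most $2\eps<1$ to the distances concerned. There are at most $k-2$
stretches and exactly $k-2$ middle vertices, so the number of outcomes is at most
\[
\Gamma^2\cdot 4^k\cdot(9dm^2n\Gamma^2)^{k-2}\cdot\bigl((2+1/\eps)\Gamma\bigr)^{k-2}
=O(\sqrt d/\eps)^{(3d+1)(k-2)+2d}(m^2n)^{k-2}. \qedhere
\]
\end{proof}

The data structure consists of the sorted sets $X_1,\ldots,X_d$ and a dictionary $\mathcal D$. For
every $\tau\in T$ and every list $\pi$ generated for $\tau$ by Lemma~\ref{lem:count}, we test in
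$O(km)$ time whether $d_F(\pi,\tau)\leq 1+3\eps$. If so, $\pi$ becomes a key of $\mathcal D$ that
points to $\tau$. One pointer per key is kept.

There are $K\leq nN$ keys, which we pad to strings of a common length $O(k)$. We store them in a
balanced ternary search tree~\cite{BS}. Each node of this tree splits its keys three ways by the
median of their symbols at the current position, so each comparison in a search halves the set of
keys or advances the position. The tree takes $O(kK)$ space, is built in $O(K(k+\log K))$ time, and
is searched in $O(k+\log K)=O(k\log\frac{mn}{\eps})$ time. In total, we use $O(knN)$ space and
$O(kmnN\log\frac{mn}{\eps})$ preprocessing time.

\subsection{Querying}

Given $\sigma$, we compute $\hat\sigma$ and look it up in $\mathcal D$. If the key is present, we
return the curve it points to. If it is absent, or if Step~2 fails, we answer ``no''.

In Step~1, a stretch costs one binary search in $X_i$ and a scan of its own vertices. In Step~2, the
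values $t$ with $\norm{z_j-(x+tu)}\leq 2$ form an interval. For $j=1,\ldots,g-1$, we let $t_j$ be
the smallest value of this interval in $[t_{j-1},L]$; this greedy rule solves~\eqref{eq:chord}
whenever a solution exists. Thus Steps~2 and~3 take $O(k)$ time, and the whole query takes
$O(k\log\frac{mn}{\eps})$ time.

\subsection{Approximation guarantee}

We now show that sliding nearly preserves every small distance to an input curve.

\begin{lemma}\label{lem:slide}
Suppose that Step~2 does not fail, and let $\tau\in T$. If one of $d_F(\sigma,\tau)$ and
$d_F(\sigma',\tau)$ is at most $r$, where $r\leq 2$, then the other is at most $(1+2\eps)r$.
\end{lemma}

\begin{proof}
Suppose that $d_F(\sigma,\tau)\leq r$, and fix a Fr\'echet matching. The curves $\sigma$ and
$\sigma'$ agree outside the stretches. So it suffices to show, for each stretch $\gamma$ with
$\gamma'\neq\gamma$, that $\gamma'$ is within Fr\'echet distance $(1+2\eps)r$ of the partner of
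$\gamma$.

Such a stretch has a long index. Hence $L\geq 11$, and the chord $xy$ lies in a slab.
By~\eqref{eq:chord}, every point of $\gamma$ is within distance $2$ of $xy$, and thus at distance at
least $3>r$ from every input vertex. The partner of $\gamma$ is therefore a segment $a_0a_g$, on
which the partners $a_0,\ldots,a_g$ of $z_0,\ldots,z_g$ appear in order. We slide them too, by
setting
\[
a'_j=a_j-\frac{s_j}{L}(a_g-a_0).
\]
Then $a'_0=a_0$ and $a'_g=a_g$. Since $z'_j=z_j-\frac{s_j}{L}(z_g-z_0)$, we have
\begin{equation}\label{eq:error}
\norm{a'_j-z'_j}\leq\norm{a_j-z_j}+\frac{|s_j|}{L}\bigl(\norm{a_g-z_g}+\norm{a_0-z_0}\bigr)
\leq(1+2\eps)r\leq 3.
\end{equation}

Each difference $a'_j-a'_{j-1}$ is a multiple of $a_g-a_0$, and we claim that it is a non-negative
multiple. If $j$ is short, then $s_j=s_{j-1}$, so the difference equals $a_j-a_{j-1}$. Let $j$ be
long. By~\eqref{eq:error} and Lemma~\ref{lem:shifts}(iii), the points $a'_{j-1}$ and $a'_j$ are
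within distance $5$ of $x+t'_{j-1}u$ and $x+t'_ju$, respectively. Lemma~\ref{lem:shifts}(ii) then
gives $\langle a'_j-a'_{j-1},u\rangle\geq 11-10>0$. As $\langle a_g-a_0,u\rangle\geq L-2r>0$, the
claim follows. So the curve $(a'_0,\ldots,a'_g)$ traverses the segment $a_0a_g$ monotonically,
and~\eqref{eq:error} gives $d_F(\gamma',a_0a_g)\leq(1+2\eps)r$.

The argument used only the following facts: the chord lies in a slab; condition~\eqref{eq:chord}
holds for both curves; $s_0=s_g=0$ and $|s_j|\leq\eps L$; $s_j=s_{j-1}$ for short $j$; and both
$t_j-t_{j-1}$ and $t'_j-t'_{j-1}$ are at least $11$ for long $j$. These facts remain true when
$(z_j,t_j)$ is exchanged with $(z'_j,t'_j)$ and $s_j$ is negated. Hence the same argument applies
when $d_F(\sigma',\tau)\leq r$.
\end{proof}

\begin{lemma}\label{lem:correct}
The query procedure solves the $(1+8\eps,1)$-ANN problem.
\end{lemma}

\begin{proof}
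Suppose that $d_F(\sigma,\tau)\leq 1$ for some $\tau\in T$. By Lemmas~\ref{lem:ends}
and~\ref{lem:count}, the surrogate $\hat\sigma$ exists and is generated for $\tau$. By
Lemma~\ref{lem:slide}, $d_F(\hat\sigma,\tau)\leq\eps+(1+2\eps)$. So $\hat\sigma$ is a key of
$\mathcal D$, and a curve is returned.

Conversely, suppose that a curve $\tau$ is returned. Then $d_F(\hat\sigma,\tau)\leq 1+3\eps$, so
$d_F(\sigma',\tau)\leq 1+4\eps\leq 2$. Lemma~\ref{lem:slide} gives
$d_F(\sigma,\tau)\leq(1+2\eps)(1+4\eps)\leq 1+8\eps$.
\end{proof}

Apply Lemma~\ref{lem:reduce} with $\kappa=1+8\eps$, $S=O(knN)$, $Q=O(k\log\frac{mn}{\eps})$, and
$P=O(kmnN\log\frac{mn}{\eps})$. The approximation ratio is $(1+8\eps)(1+\eps)\leq 1+11\eps$, and the
space is $O(kn^3N/\eps^2)$. The factor $k$ is absorbed by the exponential term, and
$(3d+1)(k-2)+2d+2\leq(3d+1)(k-1)$. Replacing $\eps$ by $\eps/11$ gives the main result.

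\begin{theorem}\label{thm:main}
Let $T$ be a set of $n$ polygonal curves in $\real^d$, each with at most $m$ vertices. Let $k\geq 3$
and $\eps\in(0,1/2]$. Then $T$ has a deterministic $(1+\eps)$-ANN data structure under the Fr\'echet
distance, for query curves with at most $k$ vertices, with
\begin{itemize}
\item query time $O\bigl(k\log\frac{mn}{\eps}\log\frac n\eps\bigr)$,
\item space $O\bigl(\frac{\sqrt d}{\eps}\bigr)^{(3d+1)(k-1)}m^{2k-4}n^{k+1}$,
\item preprocessing time
$O\bigl(\frac{\sqrt d}{\eps}\bigr)^{(3d+1)(k-1)}m^{2k-3}n^{k+1}\log\frac{mn}{\eps}$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} contains the $(1+\eps)$-ANN theorem of~\cite{CH23} for every $d\geq 2$.
Indeed, $\log\frac n\eps=O(\frac1\eps\log n)$, $3d+1\leq 4d$, and
$m^{2k-3}n^{k+1}\leq(mn)^{2(k-1)}$ for $k\geq 3$. So the query time and space are within the first
two rows of Table~\ref{tab}. The preprocessing time is within
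$O(\sqrt d/\eps)^{4d(k-1)}(mn)^{4(k-1)}\log\frac{mn}{\eps}$, which is at most the expected
preprocessing bound of~\cite{CH23}.

It also contains their $(3+\eps)$-ANN theorem. For fixed $d$, the choice $\eps=1/2$ gives the ratio
$3/2$ with $O(k\log(mn)\log n)$ query time, $O(1)^k(mn)^{2(k-1)}$ space, and
$O(1)^k(mn)^{2(k-1)}\log(mn)$ preprocessing time.

\section{Choosing the radii and proof of Lemma~\ref{lem:reduce}}
\label{sec:radii}

As in~\cite{HIM}, the point is that only radii comparable to a distance between two input curves
matter. Compute all pairwise Fr\'echet distances in $T$ in $O(n^2m^2\log m)$ time. For each positive
distance $\Delta$, take the geometric progression with ratio $1+\eps$ that starts at $\Delta/7$ and
stops at its first term that is at least $\Delta/\eps$. Sort the $O(n^2/\eps^2)$ terms of all these
progressions, and build a $(\kappa,\delta)$-ANN data structure for each term $\delta$. Add two
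sentinels: the radius $0$ always answers ``no'', and the radius $\infty$ always returns a fixed
curve of $T$.

Given $\sigma$, run a binary search that maintains a smaller radius answering ``no'' and a larger
radius returning a curve. After $O(\log\frac n\eps)$ queries, it reaches consecutive radii
$\delta^-<\delta^+$. We output the curve $\tau$ returned at $\delta^+$.

Let $\tau^*$ be a nearest neighbor of $\sigma$, let $r=d_F(\sigma,\tau^*)$, and let
$\Delta=d_F(\tau,\tau^*)$. We have $\delta^-\leq r\leq d_F(\sigma,\tau)\leq\kappa\delta^+$. If
$\Delta\leq\eps r$, then $d_F(\sigma,\tau)\leq(1+\eps)r$, and we are done. Otherwise $\Delta>0$, and
we look at the progression of $\Delta$. Its last term exceeds $\delta^-$, because
$\Delta/\eps>r\geq\delta^-$. Its first term is less than $\delta^+$, because
$\Delta\leq 2d_F(\sigma,\tau)\leq 6\delta^+$. No term lies strictly between $\delta^-$ and
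$\delta^+$, so two consecutive terms enclose the interval $[\delta^-,\delta^+]$. Hence
$\delta^+\leq(1+\eps)\delta^-$, and $d_F(\sigma,\tau)\leq\kappa(1+\eps)r$. \qed

\section{Conclusion}

Rounding the query and tabulating the answers solves the $(1+\eps)$-ANN problem under the Fr\'echet
distance with no dependence on the spread, provided that the query vertices are first slid along
their chords. This reproves both theorems of Cheng and Huang. They asked whether the exponential
dependence on $d$ and $k$ can be lowered. Theorem~\ref{thm:main} makes the query time linear in $k$,
but its space is still exponential in $dk$. We do not know whether the same query time is possible
with space that is linear in $n$ for fixed $d$, $k$, $m$, and $\eps$.

\end{document}
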